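\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ee}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\sbs}{\mathrm{SB}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\jjj}{\mathcal{J}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\idl}[1]{\langle #1\rangle}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Omitting quotients in surjectively universal Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

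\begin{abstract}
For every separable Banach space $Z$ which does not contain $c_0$, and for
every separable $C(K)$ space $Z$, we characterize the classes admitting a
separable surjectively universal space no finite power of which maps onto
$Z$. We show that the characterization fails for general $Z$. We also prove
that every analytic class which is closed under quotients and finite direct
sums, and to which $c_0$ does not belong, is the class of common quotients of
two separable spaces.
\end{abstract}

\maketitle

\section{Introduction}

Every separable Banach space is a subspace of $C(2^\nn)$ and a quotient of
$\ell_1$. Since the work of W. Szlenk \cite{Szl} and J. Bourgain \cite{Bou},
much effort has gone into deciding when a class of separable spaces can be
served by a smaller space than these two. The natural setting is the standard
Borel space $\sbs$ of separable Banach spaces of B. Bossard \cite{Bos}. The
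guiding principle is that an \emph{analytic} class should have a universal
space which is as small as its members. For embeddings, important cases were
established in \cite{AD,D1,DF,Ku}. In particular, P. Dodos \cite{D1} proved
that an analytic class of non-universal spaces embeds into a single
non-universal space.

Less is known about quotients. A space $Y$ is \emph{surjectively universal}
for a class $\ccc$ if every member of $\ccc$ is the image of $Y$ under a
bounded linear operator. Dodos \cite{D2} showed that $\ccc$ has a separable
surjectively universal space not containing $\ell_1$ exactly when $\ccc$ lies
in an analytic class of spaces not containing $\ell_1$. He also treated
reflexive spaces and spaces with separable dual. By a theorem of
A. Pe{\l}czy\'nski \cite{Pe}, a separable space contains $\ell_1$ if and only
if it maps onto $C(2^\nn)$. So the main result of \cite{D2} solves the case
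$Z=C(2^\nn)$ of the following problem.
\begin{enumerate}
\item[\textbf{(P)}] Given $\ccc\subseteq\sbs$ and a separable space $Z$,
decide whether $\ccc$ has a separable surjectively universal space of which
$Z$ is not a quotient.
\end{enumerate}
The exact counterpart of \cite{D1} is the case $Z=\ell_1$, which is not
covered by \cite{D2}. Our subject is (P) for general $Z$. Since $Z$ may be a
quotient of a direct sum without being a quotient of either summand, we take
finite sums into account throughout.

\begin{defn} \label{d-ideal}
For $\aaa\subseteq\sbs$, let $\idl{\aaa}$ be the class of all quotients of
the spaces $X_1\oplus\dots\oplus X_n\oplus F$, where $n\geq 0$,
$X_1,\dots,X_n\in\aaa$ and $F$ is finite-dimensional. A class $\ccc$ is an
\emph{ideal} if $\ccc=\idl{\ccc}$.
\end{defn}

\begin{thm} \label{t-omit}
Let $Z$ be an infinite-dimensional separable Banach space which does not
contain $c_0$, or is a $C(K)$ space, or is the direct sum of one space of each
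kind. For every $\ccc\subseteq\sbs$ the following are equivalent.
\begin{enumerate}
\item[(i)] The class $\ccc$ has a separable surjectively universal space $Y$
such that $Z$ is not a quotient of any finite power of $Y$.
\item[(ii)] There is an analytic class $\aaa\supseteq\ccc$ with
$Z\notin\idl{\aaa}$.
\item[(iii)] The class $\ccc$ has a surjectively universal space $Y$ with a
Schauder basis such that $Y\cong Y\oplus Y$ and $Z$ is not a quotient of $Y$.
\end{enumerate}
\end{thm}

For $Z=c_0$, $\ell_p$ or $C(2^\nn)$ the finite sums play no role (Corollary
\ref{c-sb}). The case $Z=\ell_1$ gives the following result, in which $\psi$
is an ordinal index for complemented copies of $\ell_1$, defined in \S 4.3.

\begin{thm} \label{t-l1}
For every $\ccc\subseteq\sbs$ the following are equivalent.
\begin{enumerate}
\item[(i)] Some separable space is surjectively universal for $\ccc$ but not
for all separable Banach spaces.
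\item[(ii)] $\sup\{\psi(X):X\in\ccc\}<\omega_1$.
\item[(iii)] The class $\ccc$ lies in an analytic class no member of which has
$\ell_1$ as a quotient.
\end{enumerate}
\end{thm}

Some restriction on $Z$ is needed in Theorem \ref{t-omit}, even for the
implication (ii)$\Rightarrow$(i), where no basis is required.

\begin{thm} \label{t-counter}
There are an analytic class $\aaa$ and a separable space $Z\notin\idl{\aaa}$
such that $Z$ is a quotient of every separable surjectively universal space
for $\aaa$.
\end{thm}

On the level of dual spaces, however, there are no exceptions.

\begin{thm} \label{t-dual}
Let $\aaa\subseteq\sbs$ be analytic, and let $H$ be any Banach space which
does not embed into the dual of a member of $\idl{\aaa}$. Then $\aaa$ has a
surjectively universal space $Y$ with a Schauder basis such that $H$ does not
embed into $Y^*$.
\end{thm}

With two universal spaces instead of one, all unwanted quotients can be
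removed at once.

\begin{thm} \label{t-pair}
Let $\ccc\subseteq\sbs$ be a class no member of which is isomorphic to $c_0$.
The following are equivalent.
\begin{enumerate}
\item[(i)] The class $\ccc$ is an analytic ideal.
\item[(ii)] There are spaces $Y_0$ and $Y_1$ with Schauder bases, each
isomorphic to its square, such that $\ccc$ is exactly the class of spaces
which are quotients of both $Y_0$ and $Y_1$.
\end{enumerate}
\end{thm}

Thus, for these ideals, analyticity is a linear notion. For example, there are
two spaces with bases whose common quotients are precisely the separable
superreflexive spaces. The same holds for the spaces of type $2$, the spaces
of non-trivial type and the UMD spaces. Theorem \ref{t-pair} resembles
C. Spector's exact pair theorem for countable ideals of Turing degrees
\cite{Sp}. By Theorem \ref{t-counter}, it fails without the assumption on
$c_0$.

The proof in \cite{D2} relies on the amalgamation theorem of S. A. Argyros
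and Dodos \cite[Theorem 71]{AD}, which describes the subspaces of an
amalgamated space. To control quotients we need to describe the subspaces of
the dual, which is in general non-separable. This is done by the following
theorem.

\begin{thm} \label{t-amal}
Let $\ddd\subseteq\sbs$ be a non-empty analytic class of spaces with Schauder
bases, and let $U$ be a reflexive space with a normalized $1$-unconditional
basis $(u_j)$. There is a space $Y=Y(\ddd,U)$ with the following properties.
\begin{enumerate}
\item[(i)] \emph{(Basis)} $Y$ has a Schauder basis and $Y\cong Y\oplus Y$.
\item[(ii)] \emph{(Universality)} Every member of $\ddd$ is isomorphic to a
complemented subspace of $Y$.
\item[(iii)] \emph{(Structure of the dual)} For every subspace $H$ of $Y^*$,
either
\begin{enumerate}
\item[(a)] there are $D_1,\dots,D_n\in\ddd$ and an operator
$R:D_1\oplus\dots\oplus D_n\to Y$ such that $R^*|_H$ is an isomorphic
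embedding, or
\item[(b)] $H$ contains a sequence equivalent to a normalized block sequence
of $(u_j)$.
\end{enumerate}
\end{enumerate}
\end{thm}

The results that we quote are listed in \S 2. Theorem \ref{t-amal} is proved
in \S 3. Theorems \ref{t-omit}, \ref{t-l1}, \ref{t-dual} and \ref{t-pair} are
deduced from it in \S 4. Theorem \ref{t-counter} is proved in \S 5, which is
independent of \S 3 and \S 4. We end in \S 6 with two further consequences and
some questions.

\section{Background material}

Banach spaces are real, subspaces are closed, and operators are bounded and
linear. Spaces with a basis are infinite-dimensional. We write
$\nn=\{0,1,\dots\}$, and $B_X$ and $S_X$ for the closed unit ball and the unit
sphere of $X$. Our general references are \cite{Ke} and \cite{LT}.

\subsection{Trees}
A tree on a set is a family of finite sequences closed under initial segments.
It is well-founded if it has no infinite branch, and then $o(T)$ denotes its
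order. A map between trees is \emph{monotone} if it preserves strict
extension. If $S$ maps monotonically into a well-founded tree $T$, then $S$ is
well-founded and $o(S)\leq o(T)$. By the Kunen--Martin theorem
\cite[Theorem 31.1]{Ke}, a well-founded Borel tree on a Polish space has
countable order. For $\xi<\omega_1$, the well-founded trees on $\nn$ of order
at most $\xi$ form a Borel set.

\subsection{The standard Borel space of separable Banach spaces}
The space $\sbs$ consists of the subspaces of $C(2^\nn)$, with the
Effros--Borel structure. We identify a separable space with its copies in
$\sbs$. The relations ``$X\cong Y$'', ``$X$ is a quotient of $Y$'',
``$X\cong Y\oplus Y'$'' and ``$X$ is the closed span of $(x_n)$'' are analytic
\cite{Bos}. Hence $\idl{\aaa}$ is analytic whenever $\aaa$ is. We fix Borel
maps $s_n:\sbs\to C(2^\nn)$ such that $(s_n(X))$ is a dense sequence in $S_X$
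for every $X\neq\{0\}$; see \cite[Proposition 8]{D2}.

\begin{fact} \label{f-an}
Let $P$ be an analytic set. For $p\in P$ let $\|\cdot\|_p$ be a seminorm on
$c_{00}$, with Hausdorff completion $X_p$. If $p\mapsto\|a\|_p$ is Borel for
every $a\in c_{00}$, then the class of spaces isomorphic to some $X_p$ is
analytic.
\end{fact}

Indeed, $X$ belongs to this class if and only if there are $p\in P$ and a
sequence $(y_n)$ in $C(2^\nn)$, with closed span isomorphic to $X$, such that
$\|\sum a_ny_n\|=\|a\|_p$ for all rational $a\in c_{00}$.

\subsection{The spaces $c_0$ and $\ell_1$}
We use the following classical results.
\begin{enumerate}
\item[(F1)] (Bessaga--Pe{\l}czy\'nski, \cite[2.e.4]{LT}.) If
$\inf_i\|x_i\|>0$ and the finite sums $\sum\pm x_i$ are uniformly bounded, then
the closed span of $(x_i)$ contains $c_0$.
\item[(F2)] (Bessaga--Pe{\l}czy\'nski, \cite[2.e.8]{LT}.) The space $\ell_1$ is
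a quotient of $X$ if and only if $c_0$ embeds into $X^*$.
\item[(F3)] (Johnson--Rosenthal, \cite{JR}.) The space $c_0$ is a quotient of a
separable space $X$ if and only if $\ell_1$ embeds into $X^*$.
\item[(F4)] (Sobczyk, \cite[2.f.5]{LT}.) An operator from a subspace of a
separable space into $c_0$ extends to the whole space. In particular, a
separable space containing $c_0$ has $c_0$ as a quotient.
\item[(F5)] (Lindenstrauss--Pe{\l}czy\'nski, \cite{LP}.) An operator from a
subspace of $c_0$ into a $C(K)$ space extends to $c_0$.
\item[(F6)] If $c_0$ or $\ell_p$ $(1\leq p<\infty)$ embeds into a finite direct
sum, then it embeds into one of the summands.
\item[(F7)] The dual of a subspace of $c_0$ has the Schur property. Hence each
of its infinite-dimensional subspaces contains $\ell_1$.
\end{enumerate}

\subsection{Two covers of a separable space}
Let $X\in\sbs$ be infinite-dimensional and put $x_n=s_n(X)$. Let $E_X$ and
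$J_X$ be the completions of $c_{00}$ under the norms
\[ \|a\|_{E_X}=\sup_m\Big\|\sum_{n\leq m}a_nx_n\Big\|
\quad\text{and}\quad
\|a\|_{J_X}=\sup\Big(\sum_i\Big\|\sum_{n\in I_i}a_nx_n\Big\|^2\Big)^{1/2}, \]
the second supremum being over finite families of disjoint intervals $I_i$.
The first space is the one used in \cite{D2}. The second is due to
J. Lindenstrauss \cite{Li}. In both, the unit vectors $(e_n)$ form a normalized
basis, and $e_n\mapsto x_n$ extends to a norm-one operator onto $X$. By
\cite{Li} (see also the proof of \cite[Theorem 1.d.3]{LT}),
\begin{equation} \label{e-JL}
J_X^*\cong X^*\oplus B \quad\text{for a space $B$ with separable dual.}
\end{equation}
For an analytic class $\aaa$ of infinite-dimensional spaces, let $\eee(\aaa)$
and $\jjj(\aaa)$ be the classes of spaces isomorphic to some $E_X$,
respectively some $J_X$, with $X\in\aaa$. Both are analytic by Fact
\ref{f-an}.

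\subsection{Tsirelson spaces}
For $1\leq\xi<\omega_1$ let $\mathcal{S}_\xi$ be the Schreier family of order
$\xi$ \cite{AA}. As a tree of increasing sequences, it has order at least
$\omega^\xi$. The Tsirelson space $T[\mathcal{S}_\xi,\frac12]$ is reflexive
and has a normalized $1$-unconditional basis (see \cite{OTW}). In its dual,
every normalized block sequence $(v_k)_{k\geq1}$ satisfies
\begin{equation} \label{e-ts}
\Big\|\sum_{k\in F}\pm v_k\Big\|\leq 2 \qquad (F\in\mathcal{S}_\xi).
\end{equation}
The next lemma is an instance of Bourgain's index method \cite{Bou}.

\begin{lem} \label{l-U}
Let $W$ be a separable space which does not have $\ell_1$ as a quotient. There
is a reflexive space $U_W$ with a normalized $1$-unconditional basis, no
normalized block sequence of which is equivalent to a sequence in $W^*$.
\end{lem}

\begin{proof}
For an integer $m\geq1$, let $\mathbf{T}_m$ be the tree of finite sequences
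$(w_i)$ in $mB_{W^*}$ such that $\|w_i\|\geq 1/m$ for all $i$ and
$\|\sum\pm w_i\|\leq m$ for all signs. It is a Borel tree on the compact
metrizable space $(mB_{W^*},w^*)$, and it is well-founded by (F1) and (F2). So
there is $\xi<\omega_1$ with $o(\mathbf{T}_m)<\xi$ for all $m$. Let $U_W$ be
the dual of $T[\mathcal{S}_\xi,\frac12]$. If a sequence $(w_k)$ in $W^*$ were
equivalent to a normalized block sequence in $U_W$, then by (\ref{e-ts}) the
map $F\mapsto(w_k)_{k\in F}$ would send $\mathcal{S}_\xi$ monotonically into
some $\mathbf{T}_m$. This contradicts the choice of $\xi$.
\end{proof}

\subsection{A subspace of the Gowers--Maurey space}
The following combination of known results is needed only in \S 5. A similar
combination appears in \cite{AKP}. For $n\geq 1$ put
$\Gamma_n=\{i:2^n\leq i<2^{n+1}\}$.

\begin{prop} \label{p-GM}
There is a separable reflexive space $X$ with the following properties.
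\begin{enumerate}
\item[(i)] If an operator $T:X\to X$ is not Fredholm, then $T^*$ is strictly
singular.
\item[(ii)] There are a bounded biorthogonal system $(x_i,x_i^*)_{i\geq2}$,
with $(x_i)$ spanning a dense subspace of $X$, and a summable sequence
$(\alpha_n)_{n\geq 1}$ of positive numbers such that the functionals
\begin{equation} \label{e-beta}
\beta_0=0,\qquad \beta_n(T)=2^{-n}\sum_{i\in\Gamma_n}x_i^*(Tx_i)\quad(n\geq1)
\end{equation}
satisfy $|\beta_n(T)-\beta_{n-1}(T)|\leq\alpha_n\|T\|$ for every operator
$T:X\to X$.
\end{enumerate}
\end{prop}

\begin{proof}
Property (ii) is Enflo's criterion. By A. Szankowski's construction
\cite{Sza}, every space which fails to have type $p$ for some $p<2$ has a
subspace satisfying it. (For this formulation see \cite[\S\S 2--3]{CC}, where
a stronger statement is proved.) The Gowers--Maurey space \cite{GM} is
reflexive. It has trivial type, because its basis satisfies
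$\|\sum_{i=1}^n\pm e_i\|\geq n/\log_2(n+1)$. Let $X$ be a subspace of it with
property (ii).

V. Ferenczi \cite{Fe} proved that no quotient of a subspace of the
Gowers--Maurey space is decomposable. By reflexivity, $X^*$ is hereditarily
indecomposable. Every operator on such a space is Fredholm or strictly
singular \cite[\S 4]{GM}, and (i) follows.
\end{proof}

\section{Amalgamation with control of the dual}

\subsection{Definitions}
Fix $\ddd$ and $U$ as in Theorem \ref{t-amal}, with the basis $(u_j)$ indexed
by $\nn$. We first place $\ddd$ along the branches of a tree, as in \cite{AD}.
Let $(d_k)$ be dense in the unit sphere of $C(2^\nn)$. Consider the set of all
$\alpha\in\nn^\nn$ such that $(d_{\alpha(n)})$ is a basic sequence whose closed
span is isomorphic to a member of $\ddd$. By the principle of small
perturbations, every member of $\ddd$ arises in this way. The set is analytic,
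so it is the projection of the body of a pruned tree on $\nn\times\nn$.

Remove the root of this tree, and let $\TT$ be the disjoint union of countably
infinitely many copies of what remains. The order $\sqsubseteq$ on $\TT$ is
extension within each copy, and nodes of different copies are incomparable. If
the last entry of $t\in\TT$ is $(k,l)$, put $x_t=d_k$.

A \emph{branch} is a maximal chain of $\TT$. A \emph{segment} is a set
$\{t:s\sqsubseteq t\sqsubseteq s'\}$ with $s\sqsubseteq s'$. Two segments are
\emph{incomparable} if their first nodes are. No branch meets two incomparable
segments. For a finitely supported $a:\TT\to\rr$ whose support is a chain, put
\[ \rho(a)=\max\Big\{\Big\|\sum_{t\in I}a(t)x_t\Big\|:
I\text{ is a segment}\Big\}. \]
For a branch $\sg$, let $X_\sg$ be the completion of $(c_{00}(\sg),\rho)$. Up
to isomorphism, the spaces $X_\sg$ are exactly the members of $\ddd$.

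We define $Y^*$ before $Y$. For $z\in\rr^\TT$ and a segment or branch $I$, let
\[ |z|_I=\sup\Big\{\sum_t a(t)z(t):a\in c_{00}(I),\ \rho(a)\leq1\Big\}, \]
and let $|z|_\varnothing=0$. Restriction to a segment does not increase $\rho$,
which gives the following properties.
\begin{enumerate}
\item[(P1)] $|z|_{\{t\}}=|z(t)|$, and $|z|_I\leq|z|_J$ if $I\subseteq J$. For a
branch $\sg$, $|z|_\sg$ is the supremum of $|z|_I$ over the segments
$I\subseteq\sg$.
\item[(P2)] If a segment $I$ is split into two segments $I'$ and $I''$, then
$|z|_I\leq|z|_{I'}+|z|_{I''}$.
\item[(P3)] If $S\subseteq\TT$ is downward closed, then
$|\mathbf{1}_Sz|_I=|z|_{I\cap S}$.
\end{enumerate}
For $k\geq1$ put
\[ N_k(z)=\sup\Big\{\sum_{i=1}^l|z|_{I_i}:l\leq k,\
I_1,\dots,I_l\text{ pairwise incomparable segments}\Big\}. \]
Then $N_1(z)=\sup_\sg|z|_\sg$ and $N_1\leq N_k\leq kN_1$.

\begin{defn} \label{d-V}
Let $V$ be the space of all $z\in\rr^\TT$ such that $N_1(z)<\infty$ and
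\begin{equation} \label{e-norm}
\|z\|=\sup_m\Big\|\sum_{j=0}^m 2^{-j}N_{4^j}(z)\,u_j\Big\|_U<\infty.
\end{equation}
Let $Y=Y(\ddd,U)$ be the completion of $c_{00}(\TT)$ under the norm
\[ \|a\|_Y=\sup\Big\{\sum_t a(t)z(t):z\in B_V\Big\}. \]
\end{defn}

For $z\in V$ we have
\begin{equation} \label{e-low}
2^{-j}N_{4^j}(z)\leq\|z\|\qquad(j\in\nn).
\end{equation}
In particular $|z(t)|\leq N_1(z)\leq\|z\|$. Also $c_{00}(\TT)\subseteq V$, so
$\|\cdot\|_Y$ is indeed a norm. The expression (\ref{e-norm}) is lower
semicontinuous for pointwise convergence. Hence $B_V$ is closed in $\rr^\TT$,
and the bipolar theorem gives $Y^*=V$ isometrically.

\subsection{Preliminary tools}
An element of $V$ may be large on uncountably many branches. The next lemma
shows that these branches pass through a bounded number of nodes.

\begin{lem} \label{l-heavy}
For every $\ee>0$ there is $m\in\nn$ such that to each $h\in B_V$ one can
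assign a set $M(h)\subseteq\TT$ of at most $m$ nodes with the following
properties.
\begin{enumerate}
\item[(1)] Every branch $\sg$ with $|h|_\sg>2\ee$ meets $M(h)$.
\item[(2)] Every branch $\sg$ which meets $M(h)$ satisfies $|h|_\sg>\ee$.
\item[(3)] If $t\in\sg\cap M(h)$ and $|h|_\sg>\theta$, then there is a segment
$I\subseteq\sg$ with first node $t$ such that $|h|_I>\theta-\ee$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $[t]=\{s:s\sqsubseteq t\}$. Let $M(h)$ consist of the nodes $t$ which are
minimal subject to $|h|_{[t]}>\ee$ and which, in addition, lie on some branch
$\sg$ with $|h|_\sg>2\ee$. This is an antichain, and (1) and (2) follow from
(P1).

For (3), choose $s\in\sg$ with $t\sqsubseteq s$ and $|h|_{[s]}>\theta$. By
minimality, $|h|_{[t]\setminus\{t\}}\leq\ee$. By (P2), the segment from $t$ to
$s$ is as required.

By (3), every node of $M(h)$ is the first node of a segment $I$ with
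$|h|_I>\ee$, and these segments are pairwise incomparable. Fix $j$ with
$2^j\ee>1$. If $M(h)$ had at least $4^j$ elements, then (\ref{e-low}) would give
$\|h\|\geq 2^j\ee>1$. So we may take $m=4^j$.
\end{proof}

\begin{lem} \label{l-sep}
Let $\ee$ and $M(\cdot)$ be as in Lemma \ref{l-heavy}, and let
$G\subseteq B_V$. Assume that $M(h)\neq\varnothing$ for all $h\in G$, and that
for every finite set of branches some $h\in G$ satisfies $|h|_\sg\leq\ee$ on
all of them. Then for every $n$ there are $h_1,\dots,h_n\in G$ such that, for
$i\neq k$, every node of $M(h_i)$ is incomparable with every node of $M(h_k)$.
\end{lem}

\begin{proof}
There is an ultrafilter $\uuu$ on $G$ which contains $\{h:|h|_\sg\leq\ee\}$ for
every branch $\sg$. By Lemma \ref{l-heavy}(2),
\begin{equation} \label{e-miss}
\{h\in G:M(h)\cap\sg=\varnothing\}\in\uuu\quad\text{for every branch }\sg.
\end{equation}
Write $M(h)=\{t_1(h),\dots,t_m(h)\}$, allowing repetitions. For $1\leq l\leq m$
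the set
\[ c_l=\big\{s\in\TT:\{h:s\sqsubseteq t_l(h)\}\in\uuu\big\} \]
is a chain, possibly empty, since any two of its elements have a common
extension. Choose a branch $\sg_l\supseteq c_l$. By (\ref{e-miss}), the set
$G_0$ of all $g\in G$ for which $M(g)$ misses $\sg_1\cup\dots\cup\sg_m$ belongs
to $\uuu$.

Let $g\in G_0$ and $s\in M(g)$. Since $s$ lies in no $c_l$, for $\uuu$-almost
all $h$ no node of $M(h)$ extends $s$. Applying (\ref{e-miss}) to a branch
through $s$, we see that for $\uuu$-almost all $h$ no node of $M(h)$ precedes
$s$. As $M(g)$ is finite, for $\uuu$-almost all $h$ the nodes of $M(h)$ are
incomparable with those of $M(g)$. We can therefore choose $h_1,\dots,h_n$ in
$G_0$ one after another.
\end{proof}

\subsection{Proof of Theorem \ref{t-amal}}
(i) By (P1) and (P3), multiplication by $\mathbf{1}_S$ is a contraction on $V$,
and hence on $Y$, whenever $S$ is downward closed. Enumerate $\TT$ so that each
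node comes after its predecessors. In this order the unit vectors form a
monotone basis of $Y$.

Split the copies which make up $\TT$ into two infinite families, with unions
$\TT'$ and $\TT''$. Each of these is isomorphic to $\TT$ by a map preserving the
order and the labels $x_t$. The resulting coordinate decomposition shows that
$Y\cong Y\oplus Y$.
\medskip

\noindent (ii) A branch $\sg$ is downward closed. If $z$ is supported on
$\sg$, then $N_k(z)=|z|_\sg$ for every $k$. So $\|z\|=c|z|_\sg$, where
$c=\|\sum_j2^{-j}u_j\|$. It follows that $\|a\|_Y=\rho(a)/c$ for
$a\in c_{00}(\sg)$. Thus multiplication by $\mathbf{1}_\sg$ projects $Y$ onto a
copy of $X_\sg$.
\medskip

\noindent (iii) Assume that (a) fails. Given branches $\sg_1,\dots,\sg_n$, let
$R:X_{\sg_1}\oplus\dots\oplus X_{\sg_n}\to Y$ be the sum of the inclusions. The
seminorm $\|R^*z\|$ is equivalent to $\max_i|z|_{\sg_i}$. Therefore
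\begin{equation} \label{e-null}
\inf_{h\in S_H}\max_{1\leq i\leq n}|h|_{\sg_i}=0
\quad\text{for all branches }\sg_1,\dots,\sg_n.
\end{equation}
The main point is that this improves to an estimate on all branches at once.

\begin{claim} \label{c-main}
We have $\inf\{N_1(h):h\in S_H\}=0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c-main}]
Suppose that $0<\delta<1$ and that $N_1(h)>\delta$ for all $h\in S_H$. Choose
$j$ with $2^{j-1}\delta^2>2$, and put $n=4^j$ and $\ee=\delta/(4n)$. Since
$\delta>2\ee$, the sets $M(h)$ of Lemma \ref{l-heavy} are non-empty for
$h\in S_H$. By (\ref{e-null}), Lemma \ref{l-sep} applies to $G=S_H$. Let
$h_1,\dots,h_n$ be the vectors it provides, and put $h=h_1+\dots+h_n$.

A branch meets at most one of the sets $M(h_i)$. By Lemma \ref{l-heavy}(1),
\[ N_1(h)\leq 1+2n\ee\leq 2. \]

For each $i$ choose a branch $\tau_i$ with $|h_i|_{\tau_i}>\delta$. It meets
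$M(h_i)$, so there is a segment $I_i\subseteq\tau_i$ with first node in $M(h_i)$
and $|h_i|_{I_i}>\delta-\ee$. For $k\neq i$ the branch $\tau_i$ misses $M(h_k)$,
and hence $|h_k|_{I_i}\leq2\ee$. Consequently
$|h|_{I_i}\geq\delta-2n\ee=\delta/2$. The segments $I_1,\dots,I_n$ are pairwise
incomparable, so (\ref{e-low}) gives
\[ \|h\|\geq 2^{-j}\cdot 4^j\cdot\frac{\delta}{2}=2^{j-1}\delta. \]
Since $h\in H$, we obtain
$2\geq N_1(h)\geq\delta\|h\|\geq2^{j-1}\delta^2>2$, a contradiction.
\end{proof}

Choose $h_k\in S_H$ with $N_1(h_k)\to0$. Let $V_j$ be the completion of $V$
under $2^{-j}N_{4^j}$. Since $(u_j)$ is boundedly complete, the map
$z\mapsto(z,z,\dots)$ embeds $V$ isometrically into $(\sum_j\oplus V_j)_U$. As
$N_{4^j}\leq4^jN_1$, each coordinate of the image of $h_k$ tends to zero in
norm. By a sliding hump argument, a subsequence of $(h_k)$ is equivalent to a
normalized block sequence $(w_k)$ of the decomposition $(V_j)$. By
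$1$-unconditionality, $(w_k)$ is isometrically equivalent to the normalized
block sequence $\big(\sum_j\|w_k(j)\|u_j\big)_k$ of $(u_j)$. So (b) holds, and
Theorem \ref{t-amal} is proved. \qed

\subsection{Consequences}

\begin{cor} \label{c-one}
Let $Y=Y(\ddd,U)$, and let $H$ be a Banach space containing no sequence
equivalent to a normalized block sequence of $(u_j)$.
\begin{enumerate}
\item[(i)] If $H$ embeds into $Y^*$, then $H$ embeds into the dual of a member
of $\idl{\ddd}$.
\item[(ii)] If $H=Z^*$ and $Z$ is a quotient of $Y$, then $Z\in\idl{\ddd}$.
\end{enumerate}
\end{cor}

\begin{proof}
Alternative (a) of Theorem \ref{t-amal} holds for every copy of $H$ in $Y^*$,
which gives (i). If $q:Y\to Z$ is onto, apply (a) to $q^*(Z^*)$. Then $(qR)^*$
is an isomorphic embedding, so $qR$ is onto.
\end{proof}

For classes of spaces with bases, no restriction on the forbidden quotient is
needed.

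\begin{cor} \label{c-pair}
Let $\ddd$ be a non-empty analytic class of spaces with Schauder bases. There
are surjectively universal spaces $Y_0$ and $Y_1$ for $\ddd$, each having a
Schauder basis and isomorphic to its square, such that the following hold.
\begin{enumerate}
\item[(i)] Every common quotient of $Y_0$ and $Y_1$ belongs to $\idl{\ddd}$.
\item[(ii)] Every space which embeds into both $Y_0^*$ and $Y_1^*$ embeds into
the dual of a member of $\idl{\ddd}$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\ell_1\in\idl{\ddd}$, take $Y_0=Y_1=\ell_1$. Otherwise let
$Y_0=Y(\ddd,\ell_2)$. By (F2) and Corollary \ref{c-one}(i) with $H=c_0$, the
space $\ell_1$ is not a quotient of $Y_0$. Let $U_{Y_0}$ be given by Lemma
\ref{l-U}, and put $Y_1=Y(\ddd,U_{Y_0})$. Then Corollary \ref{c-one} applies to
$Y_1$ and every space $H$ which embeds into $Y_0^*$.
\end{proof}

\subsection{Comments}
Norms built from incomparable segments are taken from \cite{Bos} and
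\cite{AD}. Diagonal spaces such as (\ref{e-norm}) go back to \cite{DFJP}, and
Claim \ref{c-main} plays the part of the thinness arguments of \cite{AF} and
\cite{AD}. The difference is that we impose the norm on the dual, whose
elements need not be approximable by finitely supported vectors. Lemmas
\ref{l-heavy} and \ref{l-sep} require no such approximation.

\section{Proofs of the main results}

Removing the finite-dimensional members of an analytic class $\aaa$ leaves an
analytic class and does not change $\idl{\aaa}$. If nothing is left, then the
spaces required in Theorems \ref{t-omit}, \ref{t-dual} and \ref{t-pair} can be
found among $\ell_2$ and $\ell_3$, whose duals are totally incomparable. So in
\S 4.1 and \S 4.2 we may assume that $\aaa$ is a non-empty analytic class of
infinite-dimensional spaces.

\subsection{Quotients of the covers}
Passing from $X$ to $E_X$ or $J_X$ creates new quotients. We now determine
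enough about them for our purposes.

\begin{lem} \label{l-E}
Let $X\in\sbs$ be infinite-dimensional, let $Q:E_X\to X$ be the canonical
surjection, and let $q:E_X\to Z$ be an operator.
\begin{enumerate}
\item[(i)] The kernel of $Q$ embeds into $c_0$.
\item[(ii)] If $Z$ does not contain $c_0$, then $q-TQ$ is compact for some
operator $T:X\to Z$.
\item[(iii)] If $Z$ is a $C(K)$ space, then $q-TQ$ factors through $c_0$ for
some operator $T:X\to Z$.
\item[(iv)] $E_X^*\cong X^*\oplus(\ker Q)^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $F_m=\mathrm{span}\{x_0,\dots,x_m\}$. The map
$a\mapsto(\sum_{n\leq m}a_nx_n)_m$ embeds $\ker Q$ isometrically into
$(\sum_m\oplus F_m)_{c_0}$, and this space embeds into $c_0$.

(ii) Let $E^n$ be the closed span of $\{e_k:k\geq n\}$, and let $\ee_n$ be the
norm of $q$ on $E^n\cap\ker Q$. We claim that $\ee_n\to0$. Otherwise there are
unit vectors $v_n\in E^n\cap\ker Q$ with $\inf_n\|qv_n\|>0$. The image of $v_n$
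in the above $c_0$-sum vanishes in the first $n$ coordinates. So a subsequence
of $(v_n)$ is equivalent to the unit vector basis of $c_0$. By (F1), $Z$
contains $c_0$, a contradiction.

Every tail of $(x_n)$ is dense in $S_X$. Hence $Q$ maps the open unit ball of
$E^n$ onto that of $X$. Given $x\in X$, choose $y_m\in E^m$ with $Qy_m=x$ and
$\|y_m\|\leq2\|x\|$. If $y\in E^n$, $Qy=x$ and $m\geq n$, then
\begin{equation} \label{e-cauchy}
\|qy-qy_m\|\leq\ee_n(\|y\|+2\|x\|).
\end{equation}
Thus $Tx=\lim_mqy_m$ exists, and the limit is the same for every bounded
sequence of preimages $y_m\in E^m$ of $x$. So $T$ is linear, and
$\|T\|\leq2\|q\|$. By (\ref{e-cauchy}), the operator $q-TQ$ has norm at most
$3\ee_n$ on $E^n$. It is therefore compact.

(iii) Let $j:\ker Q\to c_0$ be an embedding. By (F4), it extends to an operator
$S:E_X\to c_0$. By (F5), $qj^{-1}$ extends to an operator $R:c_0\to Z$. Then
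$q-RS$ vanishes on $\ker Q$, so it has the form $TQ$.

(iv) For $Z=\rr$, the map $q\mapsto T$ constructed in (ii) is a bounded linear
left inverse of $Q^*$.
\end{proof}

\begin{prop} \label{p-cover}
The following hold.
\begin{enumerate}
\item[(i)] If $Z\in\idl{\eee(\aaa)}$ and $Z$ does not contain $c_0$, then
$Z\in\idl{\aaa}$.
\item[(ii)] If $Z\in\idl{\eee(\aaa)}$ and $Z$ is as in Theorem \ref{t-omit},
then $Z\in\idl{\aaa\cup\{c_0\}}$.
\item[(iii)] If $c_0\notin\idl{\aaa}$, then no quotient of
$Y(\jjj(\aaa),\ell_2)$ contains $c_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $q:E_{X_1}\oplus\dots\oplus E_{X_n}\oplus F\to Z$ be onto, with
$X_i\in\aaa$ and $F$ finite-dimensional. Apply Lemma \ref{l-E} to the
components of $q$. We obtain a compact perturbation of $q$ which factors
through $X_1\oplus\dots\oplus X_n$ in case (i), and through
$X_1\oplus\dots\oplus X_n\oplus c_0$ in case (ii). The range of a compact
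perturbation of a surjection has finite codimension. This proves (i) and (ii).

Suppose that a quotient of $Y(\jjj(\aaa),\ell_2)$ contains $c_0$. By (F4),
$c_0$ is itself a quotient of this space. Since $\ell_1$ does not contain
$\ell_2$, Corollary \ref{c-one}(ii) gives $c_0\in\idl{\jjj(\aaa)}$. By (F6),
$\ell_1$ embeds into $J_X^*$ for some $X\in\aaa$. By (\ref{e-JL}) and (F6), it
embeds into $X^*$. Now (F3) gives $c_0\in\idl{\aaa}$, which proves (iii).
\end{proof}

\subsection{Proofs of Theorems \ref{t-omit}, \ref{t-dual} and \ref{t-pair}}
A surjectively universal space for $\eee(\aaa)$ or for $\jjj(\aaa)$ is also
surjectively universal for $\aaa$.

\begin{proof}[Proof of Theorem \ref{t-omit}]
The implication (iii)$\Rightarrow$(i) is clear. For (i)$\Rightarrow$(ii), take
the class of all quotients of $Y$.

Assume (ii). If $Z\notin\idl{\eee(\aaa)}$, then one of the two spaces given by
Corollary \ref{c-pair} for $\ddd=\eee(\aaa)$ satisfies (iii). Suppose that
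$Z\in\idl{\eee(\aaa)}$. Since $Z\notin\idl{\aaa}$, Proposition \ref{p-cover}(i)
shows that $Z$ contains $c_0$, and Proposition \ref{p-cover}(ii) shows that
$c_0\notin\idl{\aaa}$. By Proposition \ref{p-cover}(iii), the space
$Y(\jjj(\aaa),\ell_2)$ satisfies (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-dual}]
Apply Corollary \ref{c-pair} to $\eee(\aaa)$ and to $\jjj(\aaa)$, and suppose
that $H$ embeds into the duals of all four resulting spaces. By Lemma
\ref{l-E}(i),(iv) and (\ref{e-JL}), there are embeddings
\[ (R_0,R_0'):H\to M_0^*\oplus N^* \quad\text{and}\quad
(R_1,R_1'):H\to M_1^*\oplus B, \]
where $M_0,M_1\in\idl{\aaa}$, $N$ is a subspace of $c_0$, and $B^*$ is
separable. Consider $R=(R_0,R_1):H\to(M_0\oplus M_1)^*$. By the hypothesis on
$H$, the operator $R$ is not an embedding on any subspace of finite
codimension. By \cite[2.c.4]{LT}, there are infinite-dimensional subspaces of
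$H$ on which $R$ has arbitrarily small norm. On a suitable such subspace, both
$R_0'$ and $R_1'$ are embeddings. By (F7), $B$ then contains $\ell_1$, which is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-pair}]
The quotients of an infinite-dimensional separable space isomorphic to its
square form an analytic ideal. This gives (ii)$\Rightarrow$(i).

Assume (i), and let $\aaa$ be the class of infinite-dimensional members of
$\ccc$. Put $Y_0=Y(\jjj(\aaa),\ell_2)$. By Proposition \ref{p-cover}(iii), no
quotient of $Y_0$ contains $c_0$. In particular, $\ell_1$ is not a quotient of
$Y_0$, so we may define
\[ Y_1=Y(\eee(\aaa),U_{Y_0}). \]
Every member of $\ccc$ is a quotient of both spaces. Conversely, let $Z$ be a
common quotient. Then $Z^*$ embeds into $Y_0^*$, and Corollary \ref{c-one}(ii)
applied to $Y_1$ gives $Z\in\idl{\eee(\aaa)}$. Being a quotient of $Y_0$, the
space $Z$ does not contain $c_0$. By Proposition \ref{p-cover}(i),
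$Z\in\idl{\aaa}=\ccc$.
\end{proof}

\subsection{The index $\psi$ and the proof of Theorem \ref{t-l1}}
Let $(e_i)$ be the unit vector basis of $\ell_1$. For a separable space $X$ and
an integer $m\geq1$, let $\mathbf{C}(X,m)$ be the tree of all finite sequences
$(x_i)_{i<k}$ in $S_X$ for which there is an operator $T:X\to\ell_1$ with
$\|T\|\leq m$ and $Tx_i=e_i$ for $i<k$. Put
\[ \psi(X)=\sup_m o(\mathbf{C}(X,m)) \]
if all these trees are well-founded, and $\psi(X)=\omega_1$ otherwise.

The operators from $X$ to $\ell_1=c_0^*$ of norm at most $m$ form a compact set
for pointwise weak* convergence. It follows that $\mathbf{C}(X,m)$ is a closed
tree. It also follows that an infinite branch $(x_i)$ yields an operator with
$Tx_i=e_i$ for all $i$, and such an operator is onto. Hence
$\psi(X)<\omega_1$ if $\ell_1$ is not a quotient of $X$.

\begin{proof}[Proof of Theorem \ref{t-l1}]
A space is surjectively universal for all separable spaces exactly when it has
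$\ell_1$ as a quotient. We may disregard the space $\{0\}$.

(i)$\Rightarrow$(ii) Let $Y$ be as in (i), so that $\psi(Y)<\omega_1$. Let
$q:Y\to X$ be onto with $\|q\|\leq1$. Choose an integer $C$ and, for each
$x\in S_X$, a preimage $y_x$ with $\|y_x\|\leq C$. If $T$ witnesses
$(x_i)\in\mathbf{C}(X,m)$, then $Tq$ followed by a diagonal operator of norm at
most $C$ witnesses $(y_{x_i}/\|y_{x_i}\|)\in\mathbf{C}(Y,Cm)$. This defines a
monotone map, so $\psi(X)\leq\psi(Y)$.

(ii)$\Rightarrow$(iii) Let $\mathbf{C}'(X,m)$ be the tree on $\nn$ of all
$(n_i)_{i<k}$ with $(s_{n_i}(X))_{i<k}\in\mathbf{C}(X,m)$. A sequence $(n_i)$
belongs to it if and only if there is $(w_n)\in(mB_{\ell_1})^\nn$ such that
$w_{n_i}=e_i$ for $i<k$ and
\[ \Big\|\sum a_nw_n\Big\|\leq m\Big\|\sum a_ns_n(X)\Big\|
\qquad(a\in c_{00}). \]
By weak* compactness, this is a closed condition on $(s_n(X))_n$. So
$X\mapsto\mathbf{C}'(X,m)$ is Borel. Let $\xi<\omega_1$ bound $\psi$ on $\ccc$.
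The class $\aaa$ of all $X$ such that every $\mathbf{C}'(X,m)$ is well-founded
of order at most $\xi$ is Borel, and it contains $\ccc$.

Suppose that $\ell_1$ is a quotient of $X$. Lifting $(e_i)$ and normalizing, we
find $x_i\in S_X$ and an operator $T$ with $Tx_i=e_i$ for all $i$. Choose $n_i$
with $\|Ts_{n_i}(X)-e_i\|\leq1/2$. The operator $A$ on $\ell_1$ given by
$Ae_i=Ts_{n_i}(X)$ is invertible. Then $A^{-1}T$ shows that $(n_i)$ is an
infinite branch of some $\mathbf{C}'(X,m)$. Hence $X\notin\aaa$.

(iii)$\Rightarrow$(i) If $\aaa$ is as in (iii), then $\ell_1\notin\idl{\aaa}$ by
(F2) and (F6). Apply Theorem \ref{t-omit} with $Z=\ell_1$.
\end{proof}

\section{A quotient which cannot be omitted}

In this section we prove Theorem \ref{t-counter}. The space $Z$ will be a space
of convergent sequences, and the members of $\aaa$ will be obtained from it by
deleting infinitely many coordinates. Finitely many members will not suffice to
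recover $Z$, but a separable space which maps onto all of them will.

\subsection{Definitions}
Let $X$, $(x_i,x_i^*)$, $\alpha_n$ and $\beta_n$ be as in Proposition
\ref{p-GM}. Let $b$ be a bound for all $\|x_i\|$ and $\|x_i^*\|$. The limit
$\beta(T)=\lim_n\beta_n(T)$ exists uniformly on bounded sets of operators on
$X$. So $\beta$ is continuous on such sets for the strong operator topology.
We have $\beta(\mathrm{Id})=1$. Since $(x_i^*)$ is weak* null, $\beta$ vanishes
on operators of finite rank.

Fix a strongly dense sequence $(S_j)$ in the set of contractions on $X$. A
Fredholm operator has a right inverse modulo finite rank operators. Hence
Proposition \ref{p-GM}(i) gives, for every operator $T$ on $X$,
\begin{equation} \label{e-ss}
\beta(TS_j)=0\ \text{ for all } j
\quad\Longrightarrow\quad T^*\text{ is strictly singular.}
\end{equation}

We also have to apply $\beta_n$ to unbounded maps. By reflexivity, the dual of
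$X^*\otimes_\pi X$ is the space of operators on $X$. So the finite tensor
$\beta_n-\beta_{n-1}$ has projective norm at most $\alpha_n$. It is therefore a
finite sum $\sum_lg_l^*\otimes g_l$ with $\sum_l\|g_l^*\|\leq1$ and
$\|g_l\|\leq2\alpha_n$. Let $G_n$ be the set of these $g_l$, and let $D$ be the
linear span of all the $x_i$ and all the $G_n$. For every linear map
$T:D\to X$, bounded or not, formula (\ref{e-beta}) makes sense and
\begin{equation} \label{e-G}
|\beta_n(T)-\beta_{n-1}(T)|\leq\max_{g\in G_n}\|Tg\|.
\end{equation}

Put $C_t=(t+1)!$ for $t\in\nn$. Recursively choose integers
$1\leq m_0<n_0<m_1<n_1<\cdots$ and finite-dimensional subspaces
$F_0\subseteq F_1\subseteq\cdots$ of $X$, in the order $m_t$, $F_t$, $n_t$, so
that the following hold.
\begin{enumerate}
\item[(C1)] $C_t\sum_{n>m_t}\alpha_n\leq2^{-t}$.
\item[(C2)] If $j\leq t$, $n\leq m_t$ and $x\in G_n\cup\{x_i:i\in\Gamma_n\}$,
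then $x\in F_t$ and $S_jx\in F_t$.
\item[(C3)] $\|x_i^*|_{F_t}\|\leq1/C_t$ for all $i\in\Gamma_{n_t}$.
\end{enumerate}
The union $F_\infty=\bigcup_tF_t$ is dense in $X$ and contains every $S_j(D)$.
Let $W_t$ be the space $X$ with the norm
\[ \|x\|_t=\max\{\|x\|,\ C_t\,\dist(x,F_t)\}. \]
Then $\|x\|\leq\|x\|_t\leq C_t\|x\|$, and $\|x\|_t=\|x\|$ on $F_t$. If
$\|x\|_t\leq1$, then $x$ is within $1/C_t$ of a vector in $2B_{F_t}$. So (C3)
gives
\begin{equation} \label{e-small}
|x_i^*(x)|\leq\frac{b+2}{C_t}\,\|x\|_t\qquad(x\in X,\ i\in\Gamma_{n_t}).
\end{equation}

\begin{defn} \label{d-Z}
For an infinite set $A\subseteq\nn$, let $Z_A$ be the space of all sequences
$z=(z_t)_{t\in A}$ which converge in $X$ and satisfy
$C_t\,\dist(z_t,F_t)\to0$, with the norm $\|z\|=\sup_t\|z_t\|_t$. We put
$\pi z=\lim_tz_t$ and $\pi_tz=z_t$. Finally, $Z=Z_\nn$, and $N$ is the kernel of
$\pi:Z\to X$.
\end{defn}

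Related spaces of convergent sequences are used in \cite{JO}. The space $Z_A$
is closed in $(\sum_{t\in A}\oplus W_t)_{\ell_\infty}$, and the kernel of $\pi$
on $Z_A$ is $(\sum_{t\in A}\oplus W_t)_{c_0}$. If $x\in F_s$, then the sequence
which equals $0$ for $t<s$ and $x$ for $t\geq s$ has norm $\|x\|$. Hence $\pi$
maps $Z_A$ onto $X$, and $Z_A$ is separable. For $x\in F_\infty$, let
$\Delta x\in Z_A$ be the constant sequence with value $x$.

Identify $\nn$ with the set of nodes of the Cantor tree. For $\sg\in2^\nn$ let
\[ A_\sg=\nn\setminus\{\sg|n:n\in\nn\}
\quad\text{and}\quad M_\sg=Z_{A_\sg}\oplus N. \]
Each $A_\sg$ is infinite and has infinite complement, and $A_\sg\cup A_\tau$ is
cofinite if $\sg\neq\tau$. Let $\aaa$ be the class of spaces isomorphic to some
$M_\sg$.

Restriction of coordinates maps $Z\oplus N$ onto $M_\sg$, and the norm of the
image of a fixed vector is a Borel function of $\sg$. Applying Fact \ref{f-an}
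to the image of a dense sequence in $Z\oplus N$, we see that $\aaa$ is analytic.
Theorem \ref{t-counter} now follows from Propositions \ref{p-forced} and
\ref{p-not} below.

\subsection{Every separable cover maps onto $Z$}
The first step of the next proof is the separability argument of W. B. Johnson
and Szankowski \cite{JS}.

\begin{prop} \label{p-forced}
If $Y$ is separable and surjectively universal for $\aaa$, then $Z$ is a
quotient of $Y$.
\end{prop}

\begin{proof}
For each $\sg$ choose a surjection $(Q_\sg,Q'_\sg):Y\to Z_{A_\sg}\oplus N$ with
$\|Q_\sg\|\leq1$. The contractions from $Y$ to $X$ form a separable metrizable
space in the strong operator topology, and $2^\nn$ is uncountable. So there are
$\sg$ and a sequence $(\sg_k)$, with $\sg_k\neq\sg$ for all $k$, such that
$\pi Q_{\sg_k}\to\pi Q_\sg$ strongly.

Let $(y_l)$ be dense in $Y$. Choose $t_0<t_1<\cdots$ so that whenever
$t\geq t_k$ and $t\notin A_\sg$, we have $t\in A_{\sg_k}$ and
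\[ \|\pi_tQ_{\sg_k}y_l-\pi Q_{\sg_k}y_l\|
+C_t\,\dist(\pi_tQ_{\sg_k}y_l,F_t)\leq2^{-k}\qquad(l\leq k). \]
Define contractions $L_t:Y\to W_t$ by
\[ L_t=\begin{cases}
\pi_tQ_\sg & \text{if } t\in A_\sg,\\
\pi_tQ_{\sg_k} & \text{if } t\notin A_\sg \text{ and } t_k\leq t<t_{k+1},\\
0 & \text{if } t\notin A_\sg \text{ and } t<t_0.
\end{cases} \]
For each $l$, the sequence $(L_ty_l)_t$ belongs to $Z$ and has limit
$\pi Q_\sg y_l$. Since $Z$ is closed in the $\ell_\infty$-sum, $L=(L_t)$ is an
operator from $Y$ into $Z$, and $\pi L=\pi Q_\sg$.

Let $Y'=\ker Q_\sg$. Then $Q'_\sg(Y')=N$ and $L(Y')\subseteq N$. The surjections
from $Y'$ to $N$ form an open set. So for a small $\eta>0$, the operator
$q=Q'_\sg+\eta L:Y\to Z$ maps $Y'$ onto $N=\ker\pi$. Moreover,
$\pi q=\eta\pi Q_\sg$ maps $Y$ onto $X$. Hence $q$ is onto.
\end{proof}

\subsection{No finite sum maps onto $Z$}

\begin{prop} \label{p-not}
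For every $\sg\in2^\nn$ and every operator $L:M_\sg\to Z$, the operator
$(\pi L)^*$ is strictly singular. Consequently $Z\notin\idl{\aaa}$.
\end{prop}

\begin{proof}
Put $A=A_\sg$. Throughout the proof, $\Delta$ takes its values in $Z_A$.

\begin{claim} \label{c-trace}
Let $j\in\nn$. For every operator $R:Z_A\to X$ the limit
\[ \tau_j(R)=\lim_n\beta_n(R\Delta S_j) \]
exists, uniformly for $\|R\|\leq1$. In particular, $\tau_j$ is a bounded linear
functional which is strongly continuous on bounded sets.
\end{claim}

\begin{proof}[Proof of Claim \ref{c-trace}]
Let $g\in G_n$. If $s\geq j$ and $m_s\geq n$, then $\|S_jg\|_s\leq\|g\|$ by
(C2). For all $s$ we have $\|S_jg\|_s\leq C_s\|g\|$. Hence
\[ \|\Delta S_jg\|\leq\gamma_n:=2\alpha_n\Big(C_j+\sum_{s:\,m_s<n}C_s\Big). \]
By (C1), $\sum_n\gamma_n\leq2C_j\sum_n\alpha_n+2\sum_s2^{-s}<\infty$. By
(\ref{e-G}), the $n$th increment of the sequence $\beta_n(R\Delta S_j)$ is at
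most $\gamma_n\|R\|$ in absolute value.
\end{proof}

\begin{claim} \label{c-zero}
For every operator $L:Z_A\to Z$ and every $j$ we have $\tau_j(\pi L)=0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c-zero}]
As operators into $X$, the maps $\pi_tL$ have norm at most $\|L\|$ and converge
strongly to $\pi L$. By Claim \ref{c-trace},
\[ \tau_j(\pi L)=\lim_t\tau_j(\pi_tL)=\lim_t\beta_{n_t}(\pi_tL\Delta S_j). \]
Let $t>j$ with $t\notin A$, and let $i\in\Gamma_{n_t}$. For $s>t$ we have
$S_jx_i\in F_s$ by (C2), so $\|S_jx_i\|_s\leq b$. For $s<t$ we have
$\|S_jx_i\|_s\leq bC_{t-1}$. The coordinate $t$ is absent from $Z_A$, and
therefore $\|\Delta S_jx_i\|\leq bC_{t-1}$. Now (\ref{e-small}) gives
\[ |\beta_{n_t}(\pi_tL\Delta S_j)|\leq\frac{b+2}{C_t}\,\|L\|\,bC_{t-1}
=\frac{b(b+2)\|L\|}{t+1}. \]
There are infinitely many such $t$, and the claim follows.
\end{proof}

For every operator $T$ on $X$ and every $s\in A$ we have
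\begin{equation} \label{e-tau}
\tau_j(T\pi)=\tau_j(T\pi_s)=\beta(TS_j).
\end{equation}
Say that $T$ \emph{lifts} if $T=\pi L'$ for some operator $L':X\to Z$. In that
case, Claim \ref{c-zero} applied to $L'\pi:Z_A\to Z$ shows that
$\beta(TS_j)=0$ for all $j$.

Now let $L:Z_A\to Z$ be an operator. For $s\in A$ let $\iota_s:X\to Z_A$ be the
inclusion of the $s$th coordinate, and put $T_s=\pi L\iota_s$. Since $X$ does
not contain $c_0$, (F1) shows that the norm of $\pi L$ on
$(\sum_{s\in A,\,s\geq n}\oplus W_s)_{c_0}$ tends to $0$ as $n\to\infty$. So the
series $\sum_{s\in A}T_s\pi_s$ converges in operator norm on $Z_A$. Its sum
agrees with $\pi L$ on the kernel of $\pi$. Hence
\[ \pi L=T\pi+\sum_{s\in A}T_s\pi_s \]
for some operator $T$ on $X$. Each $T_s$ lifts, so $\beta(T_sS_j)=0$ for all
$j$. Applying $\tau_j$ to the last display, and using Claim \ref{c-zero} and
(\ref{e-tau}), we get $\beta(TS_j)=0$ for all $j$. By (\ref{e-ss}), the
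operators $T^*$ and $T_s^*$ are strictly singular. Strictly singular operators
form a closed operator ideal, so $(\pi L)^*$ is strictly singular.

If $L:N\to Z$ is an operator, then in the same way $\pi L$ is a norm convergent
sum $\sum_sT_s\pi_s$ in which every $T_s$ lifts. So $(\pi L)^*$ is again
strictly singular. This proves the first assertion.

It follows that $(\pi q)^*$ is strictly singular for every operator
$q:M_{\sg_1}\oplus\dots\oplus M_{\sg_n}\oplus F\to Z$ with $F$
finite-dimensional. If $q$ were onto, then $(\pi q)^*$ would be an isomorphic
embedding of the infinite-dimensional space $X^*$. Hence $Z\notin\idl{\aaa}$.
\end{proof}

\section{Related results and open problems}

Following \cite{D2}, call a class \emph{surjectively strongly bounded} if each
of its analytic subclasses has a surjectively universal space within the class.

\begin{cor} \label{c-sb}
Let $Z$ be $c_0$, $\ell_p$ $(1\leq p<\infty)$ or $C(2^\nn)$. The class of
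separable spaces which do not have $Z$ as a quotient is surjectively strongly
bounded.
\end{cor}

\begin{proof}
By Theorem \ref{t-omit}, it suffices to check that the class is closed under
finite sums. A separable space $X$ maps onto $c_0$, $\ell_1$ or $\ell_p$
$(1<p<\infty)$ exactly when $X^*$ contains $\ell_1$, $c_0$ or $\ell_p^*$,
respectively. It maps onto $C(2^\nn)$ exactly when it contains $\ell_1$
\cite{Pe}. In each case (F6) applies.
\end{proof}

The case $Z=C(2^\nn)$ is the theorem of \cite{D2}. One can also omit an
analytic family of quotients with a single space.

\begin{cor} \label{c-many}
Let $\aaa$ and $\bbb$ be non-empty analytic classes of infinite-dimensional
spaces with $\bbb\cap\idl{\aaa}=\varnothing$. Assume that no member of $\bbb$
contains $c_0$ or has $\ell_1$ as a quotient. Then some space with a Schauder
basis maps onto every member of $\aaa$ and onto no member of $\bbb$.
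\end{cor}

\begin{proof}
By Theorem \ref{t-l1}, $\bbb$ has a separable surjectively universal space $W$
which does not map onto $\ell_1$. By Corollary \ref{c-one}(ii) and Proposition
\ref{p-cover}(i), the space $Y(\eee(\aaa),U_W)$ is as required.
\end{proof}

We have not determined exactly which spaces $Z$ can always be omitted. The
space $Z$ of \S 5 contains a complemented copy of $X$, so it fails the bounded
approximation property. This suggests the first of the following questions.

\begin{problem}
Does the implication \emph{(ii)}$\Rightarrow$\emph{(i)} of Theorem \ref{t-omit}
hold for every space $Z$ with a Schauder basis?
\end{problem}

\begin{problem}
Which analytic ideals containing $c_0$ are the classes of common quotients of
two separable spaces?
\end{problem}

By Corollary \ref{c-pair}, every ideal generated by an analytic class of spaces
with bases is of this form. By Theorem \ref{t-counter}, not every analytic ideal
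is.

\end{document}
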